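# Dyonic Eigenbranes On Smooth Hitchin Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat line bundle on a smooth Hitchin fiber is known to be an eigenbrane for the minuscule 't Hooft operators of a unitary group. We extend this to every reductive group, every representation and every point of the curve. We also allow Wilson–'t Hooft operators whose electric and magnetic charges are in any fixed rational ratio. The eigenvalues are Higgs bundles for a metaplectic dual group. Each belongs to exactly one irreducible eigenbrane, made of semi-homogeneous vector bundles whose rank we compute.

## 1 Introduction

In the gauge theory approach to geometric Langlands [1], $S$-duality turns a zero-brane on the Hitchin moduli space of ${}^LG$ into a flat line bundle on a Hitchin fiber of $G$. This line bundle should therefore be an eigenbrane for 't Hooft operators. Witten [2] checked this without assuming duality, working in the $B$-model of complex structure $I$. He treated unitary groups, minuscule representations, and points at which the spectral cover is unbranched. The restriction to minuscule representations avoids monopole bubbling, but for a group such as $E_8$ it leaves no nontrivial operator.

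There are several related results. Donagi and Pantev [3] proved the duality of generic Hitchin fibers for all groups, and found eigensheaves for *abelianized* Hecke operators (see also [4]). They proposed to define the nonabelian operators through Hodge filtrations, and left the comparison open. In type A, the duality has been extended to many singular fibers [5, 6]. For general groups, Pădurariu and Toda [7] constructed the minuscule operators, and Liang [8] obtained a coherent Satake equivalence in type A. Dhillon, Fedorov and Pantev [9] proved a local duality over smooth cameral covers, and announced a construction of the Hodge-theoretic operators as work in progress. On the physical side, Kapustin [10] observed that other elements of the duality group must turn zero-branes into eigenbranes of *dyonic* operators, which carry both kinds of charge.

Here we solve the eigenbrane problem on smooth fibers, in both the magnetic and the dyonic case. Let $G$ be any connected reductive group, and let $\kappa$ be any rational Weyl-invariant symmetric form on its lattice $\Lambda$ of magnetic charges. The operators of charge $(\lambda,\kappa\lambda)$ are labeled by representations of the metaplectic dual group ${}^\kappa G$ of [11]. We prove the following on every smooth Hitchin fiber of a curve of genus $g\geq2$.

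1. *Every ${}^\kappa G$-Higgs bundle $\sigma$ over the same point of the Hitchin base is the eigenvalue of a nonzero eigenbrane $B_\sigma$. The eigenvalue equation holds for all representations and over the whole curve, including the branch points.*

2. *The brane $B_\sigma$ is a direct sum of simple semi-homogeneous bundles, one in each flux sector that it occupies. Their slope is determined by $\kappa$, and their rank is*
$$r=[\Lambda:\Lambda^\sharp]^{\,g}\;\prod_{\alpha\in\Delta}n_\alpha^{\,g-1}\Big/\prod_{\alpha\ \mathrm{simple}}n_\alpha .\tag{1.1}$$
*Every simple semi-homogeneous bundle of that slope occurs for exactly one $\sigma$, up to isomorphism.*

3. *Every eigenbrane on the fiber with eigenvalue $\sigma$ is the tensor product of $B_\sigma$ with a vector space.*

Here $\Delta$ is the set of roots, $n_\alpha$ is the denominator of $\frac12\kappa(\alpha^\vee,\alpha^\vee)$, and $\Lambda^\sharp$ consists of the $\lambda$ for which $\kappa\lambda$ is integral. For $\kappa=0$ we have ${}^\kappa G={}^LG$ and $r=1$, and we get the result of [2] without its three restrictions. As far as we know, the non-minuscule case outside type A is new already for $\kappa=0$, and the dyonic statement for general groups is new.

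Two observations drive the proof. The contribution of monopole bubbling is forced by the commutativity of the operators. And a dyon whose charge is a root of ${}^\kappa G$ can be absorbed at a branch point.

Sections 2 and 3 describe the Hitchin fiber and the candidate branes. Section 4 constructs the operators and determines the bubbling. Sections 5 and 6 prove statements 1–3.

## 2 Higgs Bundles And Smooth Hitchin Fibers

### 2.1 Charge Lattices

Let $C$ be a smooth projective complex curve of genus $g\ge2$, with a chosen square root of its canonical bundle $K$. Let $T\subset G$ be a maximal torus, with Weyl group $W$, cocharacter lattice $\Lambda$ and character lattice $\Lambda^*$. We view $\kappa$ also as a map $\Lambda\to\Lambda^*\otimes\mathbb Q$. Weyl invariance gives
$$\kappa\alpha^\vee=\frac{m_\alpha}{n_\alpha}\,\alpha ,\tag{2.1}$$
where the fraction is in lowest terms and $n_\alpha>0$.

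The group ${}^\kappa G$ has character lattice $\Lambda^\sharp=\{\mu\in\Lambda:\kappa\mu\in\Lambda^*\}$, roots $n_\alpha\alpha^\vee$ and coroots $\alpha/n_\alpha$. Let $G^\sharp$ be its Langlands dual. Objects attached to $G^\sharp$, $G$, ${}^LG$ and ${}^\kappa G$ will carry the same decorations as the groups. The four cocharacter lattices fit into an exact sequence
$$0\to\Lambda^\sharp\to\Lambda\oplus\Lambda^*\to(\Lambda^\sharp)^*\to0,\qquad \mu\mapsto(\mu,\kappa\mu),\quad(\mu,\nu)\mapsto\nu-\kappa\mu .\tag{2.2}$$

Let $\Gamma$ be $\Lambda^\sharp$ modulo the roots of ${}^\kappa G$. It is the character group of the center of ${}^\kappa G$. The map
$$\Gamma\longrightarrow(\Lambda/\text{coroots})\times(\Lambda^*/\text{roots}),\qquad\mu\mapsto(\mu,\kappa\mu)\tag{2.3}$$
is injective. Indeed, if $\mu=\sum c_i\alpha_i^\vee$ in terms of simple coroots, then by (2.1) $\kappa\mu$ lies in the root lattice only if each $n_{\alpha_i}$ divides $c_i$. We also note that $\epsilon(\mu)=\kappa(\mu,\mu)\bmod2$ defines a homomorphism $\Gamma\to\mathbb Z/2$.

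### 2.2 Smooth Fibers

We take Higgs fields for $G$ to be coadjoint-valued. The Hitchin base is then the space of sections of $(\mathfrak t^*\otimes K)/W$. This is canonically also the base for ${}^LG$ and ${}^\kappa G$, and an invariant form identifies it with the base for $G^\sharp$.

Fix a point $a$ of the base with nonzero discriminant. We call the zeros of the discriminant branch points, and write $C^\circ$ for their complement. Let $\pi:\tilde C\to C$ be a connected component of the normalized cameral curve, with Galois group $W_0\subset W$, and let $\tilde C^\circ=\pi^{-1}(C^\circ)$.

The curve $\tilde C$ carries the diagonalized Higgs field $\varphi$, a section of $\mathfrak t^*\otimes\pi^*K$. For $q\in\tilde C$, let $\Delta_q$ be the set of roots with $\langle\varphi(q),\alpha^\vee\rangle=0$. It is the root system of a Levi subgroup. Since $\deg K>0$, every root lies in some $\Delta_q$.

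We call the fiber over $a$ *smooth* if at every point of $C$ the space of $\varphi$-invariant Hecke modifications (the affine Springer fiber) has dimension zero. This is an open condition on $a$, and it is the same for all four groups [12]. It holds when the discriminant has simple zeros. For $GL_N$ it says that the spectral curve is smooth. We assume it from now on.

We recall its consequences from [13] and [12, §§2–4]. All Higgs fields in the fiber are regular. Their centralizers are given by one commutative group scheme $J$ over $C$, which is open in its Néron model:
$$J(U)=\{\,W_0\text{-equivariant }t:\pi^{-1}(U)\to T\ \mid\ \alpha(t(q))=1\text{ for all }q\text{ and all }\alpha\in\Delta_q\}.\tag{2.4}$$
The Hitchin section identifies the fiber, as a stack $\mathcal F$, with the stack of $J$-torsors. The coarse space of its neutral component is an abelian variety $P$. A global section of $J$ is a constant killed by every root, so $H^0(J)$ is the center $Z(G)$.

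### 2.3 Elementary Modifications

A $J$-torsor $j$ induces a $T$-bundle on $\tilde C$. We write $j^\nu_q$ for the fiber at $q$ of the line bundle associated to $\nu\in\Lambda^*$. In the other direction, the norm $\pi_*T\to J$ gives $J$-torsors
$$[\mu,q]=\mathrm{Nm}\bigl(\mu\otimes\mathcal O(-q)\bigr),\qquad\mu\in\Lambda,\ q\in\tilde C,$$
which are trivialized away from $\pi(q)$. For $q\in\tilde C^\circ$, adding $[\mu,q]$ is the Hecke modification $z^\mu$, in the frame that diagonalizes the Higgs field at $q$. We need two facts.

**(a)** *If $\alpha\in\Delta_q$, then $j^\alpha_q$ is canonically trivial, and $[\alpha^\vee,q]$ is the trivial modification.*

The first assertion follows from (2.4). For the second, conjugate the Higgs field near $\pi(q)$ into the Levi subalgebra with roots $\Delta_q$. Its component in the derived algebra is topologically nilpotent, and the modification lifts to the simply connected cover of the derived group. The affine Springer fiber for that group is connected [14, §4]. Since it has dimension zero, it is a single point.

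**(b)** *The $[\mu,q]$ with $q\in\tilde C^\circ$ generate $H^1(J)$, and the group of components of $\mathcal F$ is $\Lambda/\mathrm{coroots}$.*

A torus over the function field of $C$, or over one of its completions, has no higher Galois cohomology, and the local norm maps are surjective. So every torsor is generically trivial and is a sum of $[\mu,q]$'s. The points of $\tilde C^\circ$ suffice, because they generate $\mathrm{Pic}(\tilde C)$. The component of $[\mu,q]$ depends only on $\mu$. By (a), it is neutral when $\mu$ is a coroot. Finally, the class of $\mu$ modulo coroots is detected by the topological type of the $G$-bundle.

## 3 Dual Tori And Bundles Of Fractional Slope

### 3.1 Abelian Line Operators

A sheaf on $\mathcal F$ decomposes into *sectors*, labeled by a component of $\mathcal F$ (the magnetic flux) and a character of $Z(G)$ (the electric flux). By a *brane* we mean a quasi-coherent sheaf on $\mathcal F$ that is coherent in each sector.

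For $(\mu,\nu)\in\Lambda\oplus\Lambda^*$, define an operator on branes by
$$\bigl(A_{\mu,\nu}(q)B\bigr)_j=j_q^\nu\otimes B_{j+[\mu,q]} .\tag{3.1}$$
Letting $q$ vary gives a sheaf $A_{\mu,\nu}(B)$ on $\tilde C\times\mathcal F$. These operators identify each sector with the category of coherent sheaves on $P$.

Operators at $q$ and $q'$ commute canonically if $\pi(q)\ne\pi(q')$. The $T$-bundle induced by $[\mu,q]$ is $\bigotimes_{w\in W_0}w\mu\otimes\mathcal O(-wq)$. So along the divisor $q'=wq$, the exchange isomorphism has a zero of order
$$\pm\bigl(\langle\nu',w\mu\rangle-\langle w\nu,\mu'\rangle\bigr),\tag{3.2}$$
with a universal sign. This is the Dirac pairing. It vanishes for the operators
$$A_\mu=A_{\mu,\kappa\mu},\qquad\mu\in\Lambda^\sharp,$$
which therefore commute over all of $\tilde C\times\tilde C$.

When the discriminant has simple zeros, the theorem of [3] (see also [4]) identifies ${}^LP$ with the dual abelian variety $\widehat P$. Under this identification, $[\nu,q]-[\nu,q']$ becomes the line bundle $j\mapsto j^\nu_q\otimes(j^\nu_{q'})^{-1}$.

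The same is true on every smooth fiber. Indeed, $P$ and ${}^LP$ form abelian schemes over the locus of smooth fibers. An isomorphism of abelian schemes extends over a normal base [15, I.2.7], and the formula extends by continuity.

Together with (a) and (b), this shows that (3.1) defines an action of
$$\mathcal G=H^1(J)\times H^1({}^LJ)$$
on isomorphism classes of branes. The neutral component $P\times\widehat P$ acts by translations and flat line bundles. The group of components permutes the sectors simply transitively.

### 3.2 An Exact Sequence

We claim that (2.2) induces an exact sequence of étale sheaves
$$1\to J^\sharp\to J\times{}^LJ\to{}^\kappa J\to1 .\tag{3.3}$$
By (2.4), the stalk of each sheaf at $\pi(q)$ is the product of a uniquely divisible group and the center of the Levi subgroup defined by $\Delta_q$. The divisible factors form an exact sequence, because (2.2) splits $W$-equivariantly over $\mathbb Q$.

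For the centers, suppose that $\Delta_q$ has $l$ simple roots. The simple roots of the four Levi subgroups map the tori $T^\sharp$, $T\times{}^LT$ and ${}^\kappa T$ onto $(\mathbb C^*)^l$, $(\mathbb C^*)^{2l}$ and $(\mathbb C^*)^l$. The kernels are the centers. By (2.1), the induced sequence of quotients is a product of sequences
$$u\mapsto(u^{n_\alpha},u^{m_\alpha}),\qquad(s,t)\mapsto t^{n_\alpha}s^{-m_\alpha}.$$
These are short exact, since $m_\alpha$ and $n_\alpha$ are coprime. The snake lemma gives (3.3).

The same argument with $\Delta$ in place of $\Delta_q$ shows that (3.3) is exact on global sections. Hence $\mathcal Q=H^1(J^\sharp)$ is a subgroup of $\mathcal G$. By (b), it is generated by the $A_\mu(q)$, and
$$\mathcal G/\mathcal Q=H^1({}^\kappa J).\tag{3.4}$$
The group of components of $\mathcal Q$ is $\Gamma$, and by (2.3) it acts freely on the sectors.

### 3.3 Semi-Homogeneous Bundles

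The neutral component $P^\sharp\subset P\times\widehat P$ of $\mathcal Q$ is the graph of a rational homomorphism, which we call $-\delta$. Pulled back to $\mathrm{Jac}(\tilde C)\otimes\Lambda$ by the norm, $\delta$ becomes $\pm\sum_{w\in W_0}w\otimes\kappa w$. This is symmetric, so $\delta$ is a rational Néron–Severi class on $P$.

A bundle on $P$ is *semi-homogeneous* if each of its translates is isomorphic to its tensor product with a line bundle. Its *slope* is $c_1/\mathrm{rank}$. We use the following results of Mukai [16, §§5–7].

- Simple semi-homogeneous bundles of slope $\delta$ exist, and they are Gieseker stable.
- The group $P\times\widehat P$ acts transitively on their isomorphism classes, with stabilizer $P^\sharp$.
- The square of their rank is the degree of $P^\sharp\to P$.
- Every semi-homogeneous bundle of slope $\delta$ is an iterated extension of simple ones of the same slope.

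Such iterated extensions are semistable with a common reduced Hilbert polynomial. They form an abelian category whose simple objects are Mukai's bundles.

Let $\mathcal N$ be the set of isomorphism classes of these simple bundles, in all sectors. Then $\mathcal G$ acts transitively on $\mathcal N$, with stabilizer $P^\sharp$. So each $\mathcal Q$-orbit is a family $\{B_\beta\}_{\beta\in\Gamma}$ of bundles in distinct sectors. By (3.4), the set of orbits is a torsor for $H^1({}^\kappa J)$. The use of Lagrangian subgroups such as $P^\sharp$ to organize sheaves on an abelian variety goes back to [17].

### 3.4 The Rank

The degree of $P^\sharp\to P$ is constant over the locus of smooth fibers. To compute it, we may therefore assume that the discriminant has simple zeros. Define the index of a homomorphism to be $|\ker|/|\mathrm{coker}|$. Put $d=[\Lambda:\Lambda^\sharp]$ and $n=\prod_{\alpha\ \mathrm{simple}}n_\alpha$.

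On stalks, $J^\sharp\to J$ has index $d$ over $C^\circ$, and index $d/n_\alpha$ at a branch point of type $\alpha$. A Weyl orbit of $k$ roots accounts for $(2g-2)k$ branch points. The groups $H^2$ vanish by Tsen's theorem. The Euler characteristic formula for the finite kernel and cokernel sheaves thus gives
$$\frac{\text{index on }H^0}{\text{index on }H^1}=d^{\,2-2g}\prod_{\alpha\in\Delta}n_\alpha^{2-2g}.$$
The index on $H^0$, that is, on the centers, is $d/n$. The index on groups of components is $n/d$, so the index on $H^1$ is $r^2n/d$. Solving for $r$ gives (1.1).

## 4 Dyonic Operators And Hecke Modifications

### 4.1 Twisted Satake Sheaves

Let $\mathcal O=\mathbb C[[z]]$, $\mathcal K=\mathbb C((z))$ and $\mathrm{Gr}=G(\mathcal K)/G(\mathcal O)$. Put
$$c=\kappa+\sum_{\alpha>0}\alpha\otimes\alpha .$$
This shift changes neither $\Lambda^\sharp$ nor the $n_\alpha$. For some $N$, there is a product $\mathscr L$ of powers of determinant line bundles on $\mathrm{Gr}$ whose fiber at $z^\lambda$ has $T$-weight $Nc\lambda$. We consider $G(\mathcal O)$-equivariant right $\mathcal D$-modules twisted by $\mathscr L^{1/N}$.

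The twisted Satake theorem [11] says that these form a semisimple monoidal category equivalent to $\mathrm{Rep}({}^\kappa G)$. We write $M_V$ for the module corresponding to $V$. These modules are equivariant for changes of coordinate preserving a spin structure.

Convolution at two moving points gives a module $M_{V,V'}$. It is the intermediate extension from the complement of the diagonal, and it restricts on the diagonal to $M_{V\otimes V'}$. The resulting commutativity constraint is the usual one, up to a sign depending on the degrees of $V$ and $V'$ in $\Gamma$.

For $V$ irreducible with extremal weight $\lambda$, the module $M_V$ is the intermediate extension of a line bundle on the orbit $\mathrm{Gr}_\lambda$. This line bundle is the canonical bundle times $\mathscr L^{1/N}$. At $z^\lambda$ the canonical bundle has weight $-\sum_{\alpha>0}\langle\alpha,\lambda\rangle\alpha$, so the total weight is $\kappa\lambda$. Thus $M_V$ describes a dyon of charge $(\lambda,\kappa\lambda)$.

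The monodromy has finite order, so locally $M_V$ is a summand of a complexified polarizable Hodge module. We normalize it to have weight zero, allowing a formal half-integer Tate twist. The multiplicity spaces in a convolution are top cohomology groups of fibers of a semismall map. They are spanned by cycle classes, and so have a single Hodge type. Hence all the structure just described respects Hodge filtrations.

We use two facts about the associated graded of a Hodge module on a smooth variety [18].

- It is a Cohen–Macaulay sheaf on the cotangent bundle, with Lagrangian support.
- Its formation commutes with external products, non-characteristic restriction and projective direct image.

The twist is locally trivial and changes differential operators only by terms of lower order. So these facts apply to twisted modules as well.

### 4.2 Passing To Higgs Bundles

A right $\mathcal D$-module supported on a Schubert variety $X$ has an underlying $\mathcal O_{\mathrm{Gr}}$-module [19, §7.11], which we filter as follows. Let $Z\supset X$ be a closed subscheme of $\mathrm{Gr}$ of finite type. Embed $Z$ locally in a smooth variety, realize $M_V$ there, and take the sections killed by the ideal of $Z$, with the induced Hodge filtration.

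The result is independent of the embedding. Indeed, two embeddings can be compared inside their product, and for a closed embedding of smooth varieties the claim is immediate from the formula for the direct image. Now take the union over $Z$, and let $S_V$ be the associated graded.

Vector fields raise the filtration by at most one. So $S_V$ is an equivariant sheaf on
$$T^*\mathrm{Gr}=\{(h,\phi):\phi\in\mathrm{Ad}_h\,\mathfrak g^*(\mathcal O)dz\}.$$
The Lie algebra $\mathfrak g(\mathcal O)$ preserves the filtration, so its symbols annihilate $S_V$. Thus $S_V$ lives on the subspace where also $\phi\in\mathfrak g^*(\mathcal O)dz$. This is the space of Hecke modifications that keep the Higgs field holomorphic.

Consequently $S_V$ defines a sheaf on the space of triples $(x,E,E')$, where $E,E'\in\mathcal F$ and $E'$ is a modification of $E$ at $x\in C$. With $p=(x,E)$ and $p'=E'$, we define the line operator
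$$L_V(B)=p_*\bigl(S_V\otimes p'^*B\bigr),\tag{4.1}$$
a sheaf on $C\times\mathcal F$. In the same way, $M_{V,V'}$ defines an operator $L_{V,V'}$ over $C^2$.

The construction is *local*: the kernel depends only on the restriction of the Higgs bundle to a formal neighborhood of the insertion points. In particular, $L_V(x)$ commutes canonically with operators inserted at other points.

For $\kappa=0$ and minuscule $V$, the kernel is the structure sheaf of the scheme of $\varphi$-invariant modifications of the given type, times a power of $K^{1/2}$. We then have the operator of [2]. In general, (4.1) is the definition proposed in [3], with a twist.

### 4.3 A Finite-Dimensional Model

We need two properties of these operators.

**(A)** *The kernel $S_V$ is finite and flat over $C\times\mathcal F$, for either projection.*

**(B)** *The tautological isomorphism $L_V(x)L_{V'}(y)\cong L_{V,V'}(x,y)$, defined for $x\ne y$, extends to an isomorphism over $C^2$. On the diagonal, $L_{V,V'}$ restricts to $L_{V\otimes V'}$.*

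To prove them, fix finitely many representations and finitely many components of $\mathcal F$. Choose an effective divisor $D$ of large degree, and put $C'=C\setminus D$. The bundles that occur, equipped with a trivialization along $D$, lie in a smooth quasi-projective open subset $Y$ of the corresponding moduli stack [20, Lemma 3.1]. We take $Y$ large enough to contain their modifications of the bounded types in question.

A modification with bounded poles is determined by its restriction to $D$. So for fixed $(x,E)\in C'\times Y$, the map from $\mathrm{Gr}$ to $Y$, defined near $X$, is a closed embedding on $X$. The line bundle $\mathscr L$ is pulled back from $Y$.

Let $\mathfrak g_{\rm out}$ be the Lie algebra of sections of $\mathrm{ad}\,E$ over $C\setminus x$ that vanish on $D$. Since $C\setminus x$ is affine, the map to $Y$ is formally smooth. The formal completion of $\mathrm{Gr}$ along $X$ is a torsor over that of $Y$, for the formal group of $\mathfrak g_{\rm out}$, and this torsor has local sections.

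Locally, then, the completion of $\mathrm{Gr}$ is the product of that of $Y$ with an increasing union of finite-dimensional formal discs. If $M_Y$ is the direct image of $M_V$, we have locally $M_V\cong M_Y\otimes\mathrm{Sym}\,\mathfrak g_{\rm out}$, with the tensor product filtration. Hence, canonically,
$$\mathrm{gr}\,M_Y=S_V/\mathfrak g_{\rm out}S_V .\tag{4.2}$$
This is a filtered version of the usual description by coinvariants [19]. Dividing by $\mathfrak g_{\rm out}$ restricts $\phi$ to Higgs fields on $C$ with poles bounded by $D$, that is, to $T^*Y$.

Now let $(x,E)$ vary. We obtain a twisted Hodge module on $C'\times Y\times Y$. By (4.2), its associated graded is the pullback of $S_V$. The covector on the first copy of $Y$ is again $\phi$, up to sign. To see this, deform $E$ by regluing at $x$ with an element of $\mathfrak g(\mathcal K)$. If $E'$ is held fixed, the same element acts on $\mathrm{Gr}$.

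The support of the associated graded lies in the conormal bundles of the Schubert strata, which are smooth over $C'\times Y$ on either side. So a covector in the support vanishes if its component along either copy of $Y$ does.

It follows that the support is proper over $C'\times T^*Y$ near the points of interest, and that its fibers are finite over affine Springer fibers. Since $\mathcal F$ is a smooth fiber, the support is finite there. A Cohen–Macaulay sheaf that is finite over a smooth variety of the same dimension is flat over it. Restricting to $\mathcal F$ and varying $D$ proves (A).

The same remark about covectors shows that two restrictions are non-characteristic. One is the restriction to the diagonal of $Y\times Y$ used in composing kernels, and the other is the restriction to $x=y$. The direct image used in composing kernels is projective on the support. Away from $x=y$, it is taken along a closed embedding of the support and gives the tautological identification. The second fact in section 4.1 now proves (B), there being no higher Tor terms by (A).

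By flatness, identities between maps of kernels can be checked on a dense open subset of $C^k$. The extension in (B) is therefore unique, independent of $D$, local and associative. It gives an exchange isomorphism $L_VL_{V'}\cong L_{V'}L_V$ over all of $C^2$, which on the diagonal is the commutativity constraint of section 4.1.

### 4.4 Monopole Bubbling

Work on a small disc in $C^\circ$ with coordinate $z$. Lift it to $\tilde C$, and choose a frame in which the Higgs field is $\varphi$. The $\varphi$-invariant modifications at $x$ form the affine Grassmannian of $T$. This is not reduced, and its points are
$$g_x(z)=(z-x)^\mu\exp\sum_{k>0}u_k(z-x)^{-k},\qquad\mu\in\Lambda,\quad u_k\in\mathfrak t\text{ nilpotent}.$$

Let $\omega_x(V)$ be the space of sections of $S_V$ over these modifications. It is finite-dimensional and graded by $\mu$, and the $u_k$ act on it as commuting nilpotent operators. The group $T(\mathcal O_x)$ also acts, commuting with them. On the part of $T$-weight $\nu$, we can write this action as
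$$t\mapsto\exp\mathrm{Res}_x\langle d\log f_x,\log t\rangle,\qquad f_x(z)=(z-x)^\nu\exp\sum_{k>0}h_k(z-x)^{-k},$$
where the $h_k$ are commuting nilpotent $\mathfrak t^*$-valued operators. This is the Contou-Carrère symbol, which is also central to [9].

Use the $g$'s as frames for the modified bundles. Then both orders of composition at $x$ and $y$ give the space $\omega_x(V)\otimes\omega_y(V')$. For $x\neq y$, each modification changes the frame at the other point. So the exchange isomorphism is the transposition composed with $R^{\pm1}$, where
$$R=\exp\Bigl(\mathrm{Res}_y\langle d\log f_y,\log g_x\rangle-\mathrm{Res}_x\langle d\log f_x,\log g_y\rangle\Bigr).\tag{4.3}$$
By (B), $R$ is regular and invertible at $x=y$.

First take $V'$ irreducible with extremal weight $\lambda$, and consider its summand at $z^\lambda$. There is no bubbling there. The kernel is a line bundle on the conormal bundle of $\mathrm{Gr}_\lambda$, so this summand is a line, with $g_y=(z-y)^\lambda$ and $f_y=(z-y)^{\kappa\lambda}$. The residue theorem gives
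$$R=\pm\frac{(\kappa\lambda)(g_x(y))}{\lambda(f_x(y))}=\pm(y-x)^{\langle\kappa\mu-\nu,\lambda\rangle}\exp\sum_{k>0}\frac{\langle\kappa u_k-h_k,\lambda\rangle}{(y-x)^k}.$$
This must be regular and invertible at $y=x$ for every $\lambda\in\Lambda^\sharp$. Hence, for every $V$,
$$\nu=\kappa\mu,\qquad h_k=\kappa u_k .\tag{4.4}$$
In particular, only $\mu\in\Lambda^\sharp$ occur.

If $V$ is irreducible, all the $\mu$ that occur have the same class in $\Gamma$ as the weights of $V$. Indeed, $M_V$ lives on one component of $\mathrm{Gr}$ and $Z(G)$ acts on it by a single character, so this follows from (2.3).

Now insert (4.4) in (4.3), for arbitrary $V$ and $V'$. Since $\kappa$ is symmetric, the residue theorem cancels every term involving the $u_k$. What remains is
$$R=(-1)^{\kappa(\mu,\mu')}.\tag{4.5}$$

From now on we multiply all exchange isomorphisms, for the $L_V$ and the $A_\mu$, by $(-1)^{\epsilon\epsilon'}$. The sign left over in (4.5) is then an alternating bicharacter of $\Lambda^\sharp$. We remove it by rescaling the isomorphism $\omega_x(V)\otimes\omega_x(V')\cong\omega_x(V\otimes V')$ by a bilinear sign. Then $\omega_x$ is a symmetric tensor functor to vector spaces.

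Our commutativity constraint and that of $\mathrm{Rep}({}^\kappa G)$ differ by a sign bicharacter of $\Gamma$. Both constraints admit fiber functors, so this bicharacter is alternating and can be absorbed in the Satake equivalence. Thus $\omega_x$ is a fiber functor on $\mathrm{Rep}({}^\kappa G)$, and its automorphism group is isomorphic to ${}^\kappa G$.

The grading by $\mu$ embeds ${}^\kappa T$ in this group. For reasons of rank, the image is a maximal torus. For an irreducible $V$ with extremal weight $\lambda$, the weights of $\omega_x(V)$ have the same convex hull as $W\lambda$. Since this holds for all $\lambda$, the embedding is conjugate to the standard one.

The components of the $u_k$ are derivations of $\omega_x$ that commute with this torus. They therefore lie in its Lie algebra and are semisimple. Being nilpotent, they vanish.

So the kernel is supported on the reduced modifications $z^\mu$, and $T(\mathcal O_x)$ acts on each summand by the character $\kappa\mu$. By locality, over $\tilde C^\circ$ we have
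$$\pi^*L_V=\bigoplus_{\mu\in\Lambda^\sharp}U_V(\mu)\otimes A_\mu .\tag{4.6}$$
Here $U_V(\mu)$ is a vector bundle on $\tilde C^\circ$ whose rank is the multiplicity of $\mu$ in $V$. The exchange of two $L$'s is the exchange of the $A$'s, together with the transposition of the $U$'s. For $\kappa=0$, the ranks in (4.6) reproduce the characteristic cycles found by Evens and Mirković [21].

Finally, $\mathrm{Res}\langle\phi,(\partial_zh)h^{-1}\rangle$ is a $G(\mathcal O)$-invariant function on the space of modifications in section 4.2. It acts on the summand $\mu$ of (4.6) by $\langle\varphi,\mu\rangle$. It thus transforms as a one-form over $C^\circ$, and by flatness everywhere. We obtain a Higgs field $\vartheta:L_V\to L_V\otimes K$.

## 5 Dyonic Eigenbranes

### 5.1 Definition

Let $\sigma$ be a ${}^\kappa G$-Higgs bundle over $a$, and let $V_\sigma$ be the Higgs bundle associated to a representation $V$. An *eigenbrane with eigenvalue $\sigma$* is a brane $B$ with isomorphisms
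$$e_V:L_V(B)\cong V_\sigma\boxtimes B\tag{5.1}$$
on $C\times\mathcal F$. They must be natural in $V$, equal the identity for the trivial representation, and carry $\vartheta$ to the Higgs field of $V_\sigma$.

Applying two of them gives $L_VL_{V'}(B)\cong V_\sigma\boxtimes V'_\sigma\boxtimes B$. We require this to turn the exchange into the transposition, and to restrict to $e_{V\otimes V'}$ on the diagonal. Statements 1–3 refer to this definition.

Fix a $\mathcal Q$-orbit $\{B_\beta\}$ in $\mathcal N$, and let $\mathcal C$ be the category of branes that are direct sums of its members. We index the orbit so that $A_\mu(q)B_\beta\cong B_{\beta+\mu}$. These bundles are simple, so by Grauert's theorem
$$A_\mu(B_\beta)\cong\ell_\mu^\beta\boxtimes B_{\beta+\mu}\tag{5.2}$$
for line bundles $\ell^\beta_\mu$ on $\tilde C$.

### 5.2 The Branch Points

Let $V$ have degree $\gamma\in\Gamma$. By (A), $\mathcal V=L_V(B_\beta)$ is a vector bundle. By (4.6) and (5.2), its restriction $\mathcal V_x$ to a point of $C^\circ$ is a sum of $\dim V$ copies of $B_{\beta+\gamma}$. We show that this persists at a branch point $x$.

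The kernel over $x$ has finite length. By regularity, each modification in its support is given by an element of $J(\mathcal K_x)$, and so is fixed by the commutative group $J(\mathcal O_x)$. The kernel therefore has an invariant filtration with one-dimensional quotients. By (2.4), each quotient transforms by a character $t\mapsto\nu(t(q))$.

Locality now shows that $\mathcal V_x$ is an iterated extension of images of $B_\beta$ under elements of $\mathcal G$. So it lies in the abelian category of section 3.3.

Let $E_V^\beta$ be the direct image on $C$ of $\mathcal Hom(B_{\beta+\gamma},\mathcal V)$. It is torsion-free of rank $\dim V$. Since $\mathcal V$ is flat over $C$, the fiber $E^\beta_V|_x$ injects into $\mathrm{Hom}(B_{\beta+\gamma},\mathcal V_x)$. Since $B_{\beta+\gamma}$ is a simple object, the evaluation map
$$E^\beta_V|_x\otimes B_{\beta+\gamma}\to\mathcal V_x$$
is injective in that abelian category. The ranks agree, so it is an isomorphism. Thus, on all of $C\times\mathcal F$,
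$$L_V(B_\beta)=E_V^\beta\boxtimes B_{\beta+\gamma}.\tag{5.3}$$

### 5.3 Screening

It remains to combine the flux sectors coherently. Choose $q_0\in\tilde C^\circ$ and a local coordinate there, and put $a_\mu=A_\mu(q_0)$. Use the isomorphisms $a_\mu a_{\mu'}\cong a_{\mu+\mu'}$ of section 4.4, with their bilinear sign. They define an action of $\Lambda^\sharp$ on branes, and the commutativity of this action is the exchange isomorphism.

We claim that on $\mathcal C$ the action descends to $\Gamma$. Let $\eta=n_\alpha\alpha^\vee$ be a simple root of ${}^\kappa G$, so that $\kappa\eta=m_\alpha\alpha$. Choose $q_\alpha$ with $\alpha\in\Delta_{q_\alpha}$. By fact (a), $A_\eta(q_\alpha)$ is isomorphic to the identity. This isomorphism is local at $\pi(q_\alpha)$, so it commutes with every operator inserted elsewhere. It trivializes each $\ell^\beta_\eta$ at $q_\alpha$.

By (5.2), the exchange of $A_\eta$ and $A_\mu$ on $B_\beta$ is an isomorphism
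$$\ell_\eta^{\beta+\mu}\boxtimes\ell^\beta_\mu\cong\ell^\beta_\eta\boxtimes\ell^\beta_\mu$$
on $\tilde C\times\tilde C$. Since $\tilde C$ is complete and connected, it comes from an isomorphism $\ell_\eta^{\beta+\mu}\cong\ell_\eta^\beta$. By locality, this respects the trivializations at $q_\alpha$, and that property determines it uniquely.

So all the $\ell^\beta_\eta$ are identified with one line bundle, compatibly with every exchange. A nonzero vector in its fiber at $q_0$ gives an isomorphism
$$\tau_\eta:a_\eta\cong\mathrm{Id}$$
on $\mathcal C$ that commutes with all the $A_\mu(q)$. We extend $\tau$ multiplicatively to the root lattice of ${}^\kappa G$. This makes $\Gamma$ act on $\mathcal C$, as claimed.

The action is simply transitive on the simple objects. Hence
$$B=\bigoplus_{\beta\in\Gamma}B_\beta\tag{5.4}$$
has a $\Gamma$-equivariant structure. Every equivariant object of $\mathcal C$ is the tensor product of $B$ with a vector space, and the same holds in families.

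## 6 Computing The Eigenvalue

### 6.1 Calculation

The operator $L_V$ commutes with $a_\mu$. Away from $\pi(q_0)$ this is locality, and near $\pi(q_0)$ it follows from (4.6). This commutation is compatible with the lattice action and with $\tau$. Indeed, over $C^\circ$ that is a property of the $A$'s, and it extends by flatness.

So $L_V(B)$ and $A_\mu(B)$ are $\Gamma$-equivariant. By (5.2) and (5.3),
$$L_V(B)=E_V\boxtimes B,\qquad A_\mu(B)=\ell_\mu\boxtimes B,\tag{6.1}$$
where $E_V$ is a vector bundle on $C$ and $\ell_\mu$ is a line bundle on $\tilde C$. Over $\tilde C^\circ$ we have
$$\pi^*E_V=\bigoplus_\mu U_V(\mu)\otimes\ell_\mu .\tag{6.2}$$

The isomorphisms in (B) are local, and hence $\Gamma$-equivariant. They give associative isomorphisms $E_V\otimes E_{V'}\cong E_{V\otimes V'}$.

The exchange of $A_\mu$ and $A_{\mu'}$ acts on $B$ as an automorphism of $\ell_\mu\boxtimes\ell_{\mu'}$, that is, as a constant. At $(q_0,q_0)$ this constant is $1$, by the equivariance of $B$. By (6.2) and flatness, the exchange of $L_V$ and $L_{V'}$ therefore acts as the transposition of $E_V\boxtimes E_{V'}$.

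Thus $V\mapsto E_V$ is a symmetric tensor functor. It is exact, because $\mathrm{Rep}({}^\kappa G)$ is semisimple. By Tannakian duality it comes from a principal ${}^\kappa G$-bundle on $C$.

The operator $\vartheta$ acts on the summand $\mu$ of (6.2) by $\langle\varphi,\mu\rangle$. So it is a derivation of the tensor functor, that is, a Higgs field on the principal bundle. Its eigenvalues in every representation are those prescribed by $a$. We have obtained a ${}^\kappa G$-Higgs bundle $\sigma_0$ over $a$, and (6.1) makes $B$ an eigenbrane with eigenvalue $\sigma_0$.

### 6.2 Uniqueness Within An Orbit

An object of $\mathcal C$ has the form $\bigoplus U_\beta\otimes B_\beta$, for a $\Gamma$-graded vector space $U$. By (6.1), $L_V$ shifts the grading and tensors with $E_V$.

An eigenbrane structure with eigenvalue $\sigma$ is thus a family of maps
$$e_V:E_V\otimes U\to V_\sigma\otimes U,$$
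homogeneous of the same degree as $V$. The exchange condition says that their matrix coefficients commute as operators on $U$. The remaining conditions say that they define a point of the scheme $\mathrm{Isom}(\sigma_0,\sigma)$ of isomorphisms of Higgs bundles, with values in the algebra they generate.

In other words, such a structure makes $U$ a $\Gamma$-graded module over the coordinate ring of $\mathrm{Isom}(\sigma_0,\sigma)$. By section 2.2, this scheme is either empty or a torsor for the center of ${}^\kappa G$. In the second case its ring is $\mathbb C[\Gamma]$, and every graded module is $\mathbb C[\Gamma]$ tensored with a vector space.

So a nonzero eigenbrane in $\mathcal C$ has eigenvalue isomorphic to $\sigma_0$, and it is $B$ tensored with a vector space. In particular, the isomorphism class of $\sigma_0$ depends only on the orbit.

### 6.3 Which Eigenvalues Appear?

Apply $A'=A_{\mu',\nu'}(q')$ to $B$, where $(\mu',\nu')$ is arbitrary and $q'\in\tilde C^\circ$. Away from $\pi(q')$, this operator commutes with all the $L_V$ and with the isomorphisms in (B).

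Near $\pi(q')$ we use (4.6) and (3.2). On the summand $\mu$, the commutation has a zero of order $\pm\langle\nu'-\kappa\mu',\mu\rangle$. Hence $A'B$ is an eigenbrane, and its eigenvalue is $\sigma_0$ twisted by the ${}^\kappa J$-torsor
$$\pm[\nu'-\kappa\mu',q'] .$$

These operators generate $\mathcal G$. So the map from $\mathcal Q$-orbits in $\mathcal N$ to isomorphism classes of ${}^\kappa G$-Higgs bundles over $a$ is equivariant for $H^1({}^\kappa J)$, up to the universal sign. Both sets are torsors for this group, so the map is a bijection. Together with section 3.4, this proves statements 1 and 2.

### 6.4 There Are No Other Eigenbranes

Let $B'$ be any eigenbrane, with eigenvalue $\sigma$. We will show that it is a direct sum of members of $\mathcal N$. It then splits according to $\mathcal Q$-orbits, and statement 3 follows from sections 6.2 and 6.3.

Consider the Weyl chamber defined by the real part of a generic multiple of $\varphi(q_0)$. Let $V$ be irreducible with extremal weight $\lambda$ in this chamber. Then $\langle\varphi,\lambda\rangle$ is generically a simple eigenvalue of the Higgs field in $V$.

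Restrict $\pi^*S_V$ to the family of modifications $[\lambda,q]$, and divide by torsion over $\tilde C$. At the trivial $J$-torsor, this gives a line bundle on $\tilde C$. The group $J(\mathcal O_x)$ acts on it by $\kappa\lambda$, since it does so generically. By locality, we get the kernel of $A_\lambda$ times a line bundle from $\tilde C$.

Up to this line bundle, $A_\lambda(B')$ is therefore a quotient of $\pi^*L_V(B')$ with no torsion over $\tilde C$. By (4.6), it is the cokernel of $\vartheta-\langle\varphi,\lambda\rangle$ modulo torsion. Applying the same construction to the right side of (5.1) gives
$$A_\lambda(B')\cong\ell\boxtimes B'\tag{6.3}$$
over the *complete* curve $\tilde C$, for some line bundle $\ell$.

Let $B''$ be one sector of $B'$, viewed as a coherent sheaf on $P$. Choose $N$ with $N\Lambda\subset\Lambda^\sharp$ and $N\delta$ integral, and let $\Theta$ be a line bundle of class $N^2\delta$. Put
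$$\mathcal E=[N]^*B''\otimes\Theta^{-1},$$
where $[N]$ is multiplication by $N$ on $P$.

For $\xi\in\Lambda$ in our chamber, define $s_\xi:\tilde C\to P$ by $s_\xi(q)=[\xi,q]-[\xi,q_0]$. These curves generate $P$. Compare (6.3), for $\lambda=N\xi$, with its restriction to $q_0$. The flat line bundles coming from $A_\lambda$ and from $\Theta$ cancel, by the definition of $\delta$. So the family of translates of $\mathcal E$ by $s_\xi(q)$ is $\ell'\boxtimes\mathcal E$, for a line bundle $\ell'$ on $\tilde C$.

This has two consequences. First, $\mathcal E$ is translation invariant, and so is an iterated extension of flat line bundles [16, §4]. Second, restricting to the origin of $P$, we see that $s_\xi^*\mathcal E$ is a direct sum of copies of $\ell'$.

Suppose that $\mathcal E$ were not a direct sum of line bundles. It would then have a subquotient that is a nonsplit self-extension of a flat line bundle, with a nonzero class in $H^1(P,\mathcal O)$. This extension splits after pullback by every $s_\xi$, since $s_\xi^*\mathcal E$ is polystable. But the curves $s_\xi$ generate $P$, so the maps $s_\xi^*$ are jointly injective on $H^1(P,\mathcal O)$. This is a contradiction.

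Thus $\mathcal E$ is a direct sum of flat line bundles. Since $\mathcal E$ is translation invariant, $B''$ is locally free, and by (6.3) it is invariant under $P^\sharp$. It is therefore semi-homogeneous of slope $\delta$.

Any short exact sequence in the category of section 3.3 with middle term $B''$ splits after pullback by $[N]$. By the trace, $[N]^*$ is injective on $\mathrm{Ext}^1$, so the sequence already splits. Hence $B''$ is a direct sum of members of $\mathcal N$. This completes the proof of statement 3.

### 6.5 Examples And Interpretation

For $\kappa=0$, the set $\mathcal N$ consists of the flat line bundles on the components of $\mathcal F$ and their twisted versions. These are the branes of type $\mathbf F$ in [2]. For minuscule representations, (6.2) is the sum over sheets found there. In general, the same sum runs over all weights of $V$, and bubbling supplies the weights that are not extremal.

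For $G=GL_N$ and $\kappa=(m/n)\,\mathrm{Tr}$ in lowest terms, we have $\Lambda^\sharp=n\Lambda$ and ${}^\kappa G\cong GL_N$. Formula (1.1) gives $r=n^{N^2(g-1)+1}$, where the exponent is the genus of the spectral curve. The basic operator has magnetic charge $(n,0,\dots,0)$, which is not minuscule when $n,N>1$. Nevertheless, (4.6) shows that none of its bubbling strata contribute.

The dual group can also change type. Take $G=Sp(2l)$, with $\kappa$ the standard inner product on $\Lambda=\mathbb Z^l$. Then $n_\alpha$ is $2$ for the short coroots and $1$ for the long ones. So ${}^\kappa G=Sp(2l)$, whereas ${}^LG=SO(2l+1)$. Each irreducible eigenbrane consists of two bundles of rank $2^{2l(g-1)-1}$, one for each value of the electric flux.

Finally, we note the limits of the result. As in [2], we have worked in complex structure $I$ and on smooth fibers. The operators are defined by (4.1), and we have not derived them from a path integral. The dependence of the eigenvalue on the brane is fixed by section 6.3, but we have not identified which brane corresponds to the Hitchin section of ${}^\kappa G$.
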